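\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\Max}{\mathit{Max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\omu}{\overline{\mu}}

\title{Diffusions attracted by their empirical mean:\\
Sharp criteria for ergodicity and almost sure convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the self-interacting diffusion on $\R^d$
\[
\mathrm{d}X_t=\mathrm{d}B_t-g(t)\nabla V(X_t-\omu_t)\dd t,
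\]
where $\omu_t$ is the empirical mean of $X$ and $g$ is non-decreasing. Chambeu and Kurtzmann described its almost sure behaviour under a condition that forces $g(t)\gg(\log t)^3$. We give a necessary and sufficient condition on $g$ and $V$ for the convergence of $X$. When the local minima of $V$ have distinct heights, we treat every $g$ that tends to infinity. We prove that $X_t/\log t$ converges almost surely to a local minimum, decide by an integral test which minima occur, and compute $\omu_t$ up to an almost surely convergent term. This reveals a regime in which $X$ escapes to infinity although $X_t-\omu_t$ tends to $0$.
\end{abstract}

\section{Introduction}

Diffusions driven by their own past go back to Norris, Rogers and Williams \cite{NRW} and to the Brownian polymers of Durrett and Rogers \cite{DR}. On compact manifolds, Bena\"im, Ledoux and Raimond \cite{BLR} let the drift depend on the normalized occupation measure. Raimond \cite{Rai}, and later Holbach and Raimond \cite{HR}, allowed the strength of the interaction to grow with time. In $\R^d$, convex interactions of constant strength are studied in \cite{KK,ADKT}.

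Our subject is the model of Chambeu and Kurtzmann \cite{CK},
\begin{equation}\label{eqX}
\mathrm{d}X_t=\mathrm{d}B_t-g(t)\nabla V(X_t-\omu_t)\dd t,\qquad X_0=x.
\end{equation}
Here $B$ is a Brownian motion in $\R^d$ and $\omu_t$ is the mean of $\mu_t=\frac1{r+t}(r\mu+\int_0^t\delta_{X_s}\dd s)$, where $r>0$ and $\mu$ is a probability measure with mean $\omu$. The process $Y_t=X_t-\omu_t$ satisfies
\begin{equation}\label{eqY}
\mathrm{d}Y_t=\mathrm{d}B_t-g(t)\nabla V(Y_t)\dd t-Y_t\frac{\mathrm{d}t}{r+t},
\qquad
\omu_t=\omu+\int_0^tY_s\frac{\mathrm{d}s}{r+s}.
\end{equation}
Put $G(t)=\int_0^tg$. The main theorem of \cite{CK} assumes that $g'/g^2\to0$ and
\begin{equation}\label{CKcond}
\int^\infty\sqrt{\frac{\log G(t)}{g(t)}}\,\frac{\mathrm{d}t}{1+t}<\infty.
\end{equation}
It states that $Y$ converges a.s.\ to a local minimum $Y_\infty$ of $V$, each minimum having positive probability. Moreover, $X$ converges on $\{Y_\infty=0\}$, and $X_t/\log t\to Y_\infty$ elsewhere. Integrating over $[\sqrt t,t]$ shows that \eqref{CKcond} forces $g(t)/(\log t)^3\to\infty$. Slower functions $g$ are handled in \cite{CK} for quadratic $V$, and the companion preprint \cite{CK2} considers convergence in law for small logarithmic $g$ and for constant $g$.

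Condition \eqref{CKcond} serves to make the integral in \eqref{eqY} absolutely convergent. We show that the fluctuations of $Y$ cancel in this integral, so that only the barycentre of a Gibbs measure contributes. This gives a necessary and sufficient condition for the convergence of $X$. For example, suppose that $0$ is the only local minimum, that $V$ is $\mathcal C^3$ near $0$, and that an explicit vector $b$ built from its third derivatives is non-zero. Then $X$ converges a.s.\ if and only if $\int^\infty\frac{\mathrm{d}t}{t\,g(t)}<\infty$. When the local minima have distinct heights, we also prove that $X_t/\log t$ converges a.s.\ however slowly or irregularly $g$ increases to infinity.

Up to its last term, the equation for $Y$ is that of simulated annealing. For finite chains, Hajek \cite{Haj} found the exact condition on a monotone schedule for leaving a local minimum, and Miclo \cite{Mic} analysed schedules that cool too fast. For diffusions with logarithmic schedules, the critical constant is due to Holley, Kusuoka and Stroock \cite{HKS}. See \cite{FT,JM} for extensions, and \cite{WZ} for recent work on the selection of minimizers at critical cooling. Theorem \ref{thY}(2) below is an analogue of Hajek's criterion for $Y$. It holds for all monotone schedules, including those at the critical constant.

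Section \ref{s2} contains the assumptions and the statements. Section \ref{s3} treats uniformly convex potentials, which later serve as local models. In Section \ref{s4} we estimate the motion of $Y$ near the critical points of $V$. The main results are proved in Section \ref{s5}. No result of \cite{CK,CK2} is used in the proofs.

\section{Technical assumptions and main results}\label{s2}

Throughout, $g\in\mathcal C^1(\R_+)$ is positive and non-decreasing. (If $g$ vanishes on an initial interval, restart the process after it.) We set $g(t)=g(0)$ for $t<0$. The potential satisfies:
\begin{enumerate}
\item[(1)] (\emph{regularity}) $V\in\mathcal C^2(\R^d)$ and $V>0$;
\item[(2)] (\emph{convexity}) $V=W+\chi$, where $\nabla^2W\ge c_0\mathit{Id}$ with $c_0>0$, and $\chi$ has compact support and a Lipschitz gradient;
\item[(3)] (\emph{growth}) $\Delta V\le aV$ for some $a>0$;
\item[(4)] (\emph{critical points}) the critical set is a finite set $\Min\cup\Max$, where $\nabla^2V$ is positive definite on $\Min$ and has a negative eigenvalue at each point of $\Max$.
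\end{enumerate}
These are the assumptions of \cite{CK}, without the condition $|\nabla V|^2/V\to\infty$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the time variables or on the parameters $k,n,\beta$ below. For some $C_0>0$,
\begin{gather}
(y-z,\nabla V(y)-\nabla V(z))\ge c_0|y-z|^2-C_0|y-z|,\label{diss}\\
V(y)\ge c|y|^2-C,\qquad V(y)+|\nabla V(y)|\le C\e^{C|y|}.\label{growth}
\end{gather}
For the last bound, note that (2) and (3) give $\|\nabla^2V\|\le C(1+V)$, and apply Gronwall's lemma along rays.

The \emph{depth} $H_m\in(0,\infty]$ of $m\in\Min$ is the infimum of $\max_\gamma V-V(m)$ over the paths $\gamma$ from $m$ to $\{V<V(m)\}$. Write $D(z,\eta)$ for the open ball of centre $z$ and radius $\eta$. We fix $\lambda>0$ and then $\varepsilon\in(0,1]$ so small that the following hold, with $D_m=D(m,\varepsilon)$.
\begin{itemize}
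\item The balls $D(z,2\varepsilon)$, $z\in\Min\cup\Max$, have disjoint closures, and $\sup_{D_m}V<V(m)+H_m$ for $m\in\Min$.
\item For $m\in\Min$, $V$ agrees on $D(m,2\varepsilon)$ with some $V_m\in\mathcal C^2(\R^d)$ such that $\lambda\mathit{Id}\le\nabla^2V_m\le C\mathit{Id}$.
\item For $M\in\Max$, the negative eigenvalues of $\nabla^2V(M)$ are at most $-\lambda$, and $\|\nabla^2V-\nabla^2V(M)\|\le\lambda/8$ on $D(M,\varepsilon)$.
\end{itemize}
One can take $V_m=Q+\zeta((\cdot-m)/\varepsilon)(V-Q)$, where $Q$ is the second-order Taylor polynomial of $V$ at $m$ and $\zeta$ is a fixed cut-off function. Next, fix $\delta>0$ such that $V>V(m)+2\delta$ on each $\partial D_m$ and distinct values of $V$ on $\Min$ differ by more than $2\delta$.

For $\beta>0$, let $\pi_\beta$ be the probability measure with density proportional to $\e^{-2\beta V}$. It is invariant for
\begin{equation}\label{eqZ}
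\mathrm{d}Z_t=\mathrm{d}B_t-\beta\nabla V(Z_t)\dd t.
\end{equation}
Put $\pi^m_\beta=\pi_\beta$ if $m$ is the only global minimum of $V$, and $\pi^m_\beta=\pi_\beta(\cdot\,|\,D_m)$ otherwise. Denoting its mean by $\overline\pi^m_\beta$, define
\[
\Gamma_m(t)=\int_0^t\overline\pi^m_{g(s)}\frac{\mathrm{d}s}{r+s}.
\]
Finally, let $F_m=\{V\le V(m)+\delta\}\setminus D_m$. A $\mathcal C^1$ function $\varphi:\R^d\to[0,1]$ is \emph{admissible} if $\varphi=1$ on $D_m$ and $\varphi=0$ on $F_m$. As in the potential-theoretic approach to metastability \cite{BEGK}, we measure the rate of escape from $m$ by a normalized capacity,
\[
\Lambda_m(\beta)=\inf_{\varphi\ \mathrm{admissible}}\ \beta^{d/2}\int|\nabla\varphi|^2\e^{-2\beta(V-V(m))}\dd y.
\]

\subsection{Existence and a priori bounds}

\begin{propo}\label{apriori}
Equation \eqref{eqX} has a unique global strong solution. Moreover, $\sup_t\E\e^{c|Y_t|^2}<\infty$, almost surely $|Y_t|=\mathrm O(\sqrt{\log t})$, and there is a compact set $K_0$ such that $\P(Y_t\notin K_0)\le C\e^{-cg(t-1)}$.
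\end{propo}

\begin{proof}
It suffices to consider \eqref{eqY}, whose drift is locally Lipschitz. Let $U_t=\sqrt{1+|Y_t|^2}$. By It\^o's formula and \eqref{diss}, there is $A>0$ such that
\[
\mathrm{d}U_t\le c_0g(t)(A-U_t)\dd t+\mathrm{d}M_t,
\]
where $M$ is a local martingale with $\mathrm{d}\langle M\rangle_t\le\mathrm{d}t$. This excludes explosion and gives, for $s\le t$,
\begin{equation}\label{Ubound}
U_t\le A+\e^{-c_0(G(t)-G(s))}U_s+\int_s^t\e^{-c_0(G(t)-G(v))}\dd M_v.
\end{equation}
The last term has bracket at most $1/(2c_0g(s))$, so it exceeds $z>0$ with probability at most $\e^{-c_0g(s)z^2}$. Taking $s=0$ gives the moment bound. Taking $s=t-1$ and using Markov's inequality gives $\P(U_t>A+2)\le C\e^{-c_0g(t-1)}$. Finally,
\[
\sup_{[n,n+1]}U\le\max(U_n,A)+2\sup_{t\in[n,n+1]}|M_t-M_n|.
\]
The right-hand side has Gaussian tails uniformly in $n$, and the Borel--Cantelli lemma gives the almost sure bound.
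\end{proof}

We write $(\mathcal F_t)$ for the filtration and $\P_{s,y}$ for the law of $Y$ started from $y$ at time $s$. Three classical tools will be used.

\emph{Girsanov's theorem.} On a bounded time interval, two non-explosive diffusions with unit noise, locally bounded drifts $b_1,b_2$ and the same starting point have equivalent laws. The relative entropy of the first law with respect to the second is $\frac12\E_1\int|b_1-b_2|^2\dd t$. In particular, the law of $Y_s$ charges every non-empty open set when $s>0$.

\emph{Reflection coupling} \cite{LR}. Two such diffusions $Y,Y'$ with the same locally Lipschitz drift $b_1$ can be coupled so that they coincide after meeting. Before that, $R=|Y-Y'|$ satisfies
\[
\mathrm{d}R_t=2\dd w_t+R_t^{-1}\bigl(Y_t-Y_t',b_1(t,Y_t)-b_1(t,Y_t')\bigr)\dd t,
\]
where $w$ is a real Brownian motion.

\emph{The backward equation.} Let $\rho_s(y)=\theta(s)\exp(-2g(s)V(y)-|y|^2/(r+s))$, where $\theta$ is any positive $\mathcal C^1$ function. The generator of $Y$ is $L_su=(2\rho_s)^{-1}\operatorname{div}(\rho_s\nabla u)$. Let $f$ be bounded and Borel. By interior parabolic regularity \cite[Chapter 3]{Fr}, $u_s(y)=\E_{s,y}f(Y_t)$ is a $\mathcal C^{1,2}$ solution of $\partial_su+L_su=0$ on $(0,t)\times\R^d$. It is continuous up to $s=t$ if $f$ is continuous. For convex $\Phi\in\mathcal C^2$ and $0<t_1<t_2<t$, it follows that
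\begin{equation}\label{energy}
\Bigl[\int\Phi(u_s)\rho_s\dd y\Bigr]_{s=t_1}^{s=t_2}
=\int_{t_1}^{t_2}\!\!\int\Bigl(\tfrac12\Phi''(u_s)|\nabla u_s|^2\rho_s+\Phi(u_s)\,\partial_s\rho_s\Bigr)\dd y\dd s.
\end{equation}
Indeed, multiply $(\partial_s+L_s)\Phi(u)=\frac12\Phi''(u)|\nabla u|^2$ by $\zeta_n\rho_s$, where $\zeta_n=\zeta(\cdot/n)$ are cut-off functions increasing to $1$, and integrate. The additional term $\int\Phi(u_s)(L_s\zeta_n)\rho_s$ tends to $0$ by \eqref{growth}.

\subsection{Results}

We shall use either of the following conditions:
\begin{enumerate}
\item[(F)] $g(t)/\log t\to\infty$;
\item[(D)] $g(t)\to\infty$, and $V$ takes distinct values at distinct local minima.
\end{enumerate}
Convergence of a path always means convergence to a finite limit.

\begin{theo}\label{thY}
\begin{enumerate}
\item[(1)] Under \textup{(F)}, $Y_t$ converges a.s.\ to some $Y_\infty\in\Min$, and $\P(Y_\infty=m)>0$ for all $m\in\Min$. If \textup{(F)} fails, then $\P(Y\text{ converges})=0$.
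\item[(2)] Under \textup{(D)}, $Y_t$ converges in probability to some $Y_\infty\in\Min$. The global minimum has positive probability, and for every other $m\in\Min$,
\[
\P(Y_\infty=m)>0\iff\int^\infty\Lambda_m(g(t))\dd t<\infty.
\]
\end{enumerate}
\end{theo}

The first sentence of (1) appears in \cite[Section 5.2]{CK}, with the extra assumption $g'/g^2\to0$. Our main result concerns $X$.

\begin{theo}\label{thX}
\begin{enumerate}
\item[(1)] Under \textup{(F)} or \textup{(D)}, almost surely,
\[
\omu_t-\Gamma_{Y_\infty}(t)\ \text{ converges}\qquad\text{and}\qquad\frac{X_t}{\log t}\longrightarrow Y_\infty.
\]
\item[(2)] Under \textup{(F)} or \textup{(D)}, the events $\{\omu_t\text{ converges}\}$ and $\{\mu_t\text{ converges weakly}\}$ coincide a.s. They equal $\{Y_\infty=0\}$ if $0\in\Min$ and $\Gamma_0$ converges, and they are null otherwise.
\item[(3)] For all $V$ and $g$ satisfying the standing assumptions, $\P(X\text{ converges})>0$ if and only if
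\[
\text{\textup{(F)} holds},\qquad0\in\Min\qquad\text{and}\qquad\Gamma_0\text{ converges}.
\]
In that case $\{X\text{ converges}\}=\{Y_\infty=0\}$ a.s., and $\lim X_t=\lim\omu_t$ on this event. It has probability $1$ exactly when $\Min=\{0\}$.
\end{enumerate}
\end{theo}

\begin{coro}\label{explicit}
Assume \textup{(F)} or \textup{(D)}. Let $0\in\Min$ and $\Sigma=\nabla^2V(0)^{-1}$.
\begin{enumerate}
\item[(1)] Suppose that $\nabla V(y)=\Sigma^{-1}y+\mathrm O(|y|^{1+\alpha})$ near $0$, with $0\le\alpha\le1$. If $\int^\infty g(t)^{-(1+\alpha)/2}\frac{\mathrm{d}t}t<\infty$, then $\Gamma_0$ converges.
\item[(2)] Suppose that $V$ is $\mathcal C^3$ near $0$ and that
\[
b:=-\tfrac14\Sigma\,\nabla\bigl[\operatorname{tr}(\Sigma\nabla^2V)\bigr](0)\ne0.
\]
Then $\Gamma_0$ converges if and only if $\ell(t):=\int_0^t\frac{\mathrm{d}s}{(r+s)g(s)}$ is bounded. If $\ell$ is unbounded, then $\omu_t/\ell(t)\to b$ a.s.\ on $\{Y_\infty=0\}$. Under \textup{(F)}, the same holds for $X_t/\ell(t)$.
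\end{enumerate}
\end{coro}

\begin{rk}
Take $g(t)=(\log t)^p$ for large $t$. Condition \eqref{CKcond} requires $p>3$. By the results above, $X$ converges on $\{Y_\infty=0\}$ for every $V$ when $p>2$, and for every $V$ of class $\mathcal C^3$ when $p>1$. When $p\le1$, it converges with probability $0$.
\end{rk}

\section{A motivating example: Uniformly convex potentials}\label{s3}

\subsection{A summation lemma}

We cut time into the blocks $I_k=[k^2,(k+1)^2)$, $k\ge1$, and write $I_{\mathcal K}=\bigcup_{k\in\mathcal K}I_k$. For a real progressive process $\xi$ with $\sup_t\E\xi_t^2<\infty$, set
\[
N_k(\xi)=\E\Bigl|\E\Bigl[\int_{I_k}\xi_t\frac{\mathrm{d}t}{r+t}\Bigm|\mathcal F_{k^2}\Bigr]\Bigr|.
\]

\begin{lemma}\label{sum}
We have $N_k(\xi)\le C/k$. If $\mathcal K$ is a deterministic set such that $\sum_{k\in\mathcal K}N_k(\xi)<\infty$, then $\int_{[0,t]\cap I_{\mathcal K}}\xi_s\frac{\mathrm{d}s}{r+s}$ converges a.s.
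\end{lemma}

\begin{proof}
The variable $\int_{I_k}|\xi_t|\frac{\mathrm{d}t}{r+t}$ has second moment at most $C/k^2$. This gives the first claim. It also shows that this variable tends to $0$ a.s., so we need only sum over complete blocks. The conditional expectations of the block integrals form an a.s.\ absolutely convergent series. After subtracting them, we are left with a martingale bounded in $L^2$.
\end{proof}

\subsection{Asymptotics of the empirical mean}

\begin{propo}\label{convex}
Suppose that $\lambda\mathit{Id}\le\nabla^2V\le C\mathit{Id}$ on $\R^d$. Let $f$ be Lipschitz and $\xi_t=f(Y_t)-\pi_{g(t)}f$. Then $\sum_{k\ge1}N_k(\xi)<\infty$.
\end{propo}

\begin{proof}
Let $\beta=g(k^2)$, $\beta'=g((k+1)^2)$ and $a_k=\beta^{-1/2}-\beta'^{-1/2}$. On $I_k$, let $Z$ solve \eqref{eqZ} with the same Brownian motion as $Y$, starting from an independent variable of law $\pi_\beta$. Then $\E[f(Z_t)|\mathcal F_{k^2}]=\pi_\beta f$. For almost every $t\in I_k$, the distance $R=|Y-Z|$ satisfies
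\[
R_t'\le-\lambda g(t)R_t+g(t)(1-\beta/\beta')|\nabla V(Z_t)|+k^{-2}|Y_t|.
\]
Integration by parts gives $\pi_\beta|\nabla V|^2=\pi_\beta(\Delta V)/(2\beta)\le C/\beta$. Also $(1-\beta/\beta')\beta^{-1/2}\le2a_k$. Therefore
\[
\E R_t\le C\bigl(\e^{-\lambda g(0)(t-k^2)}+a_k+k^{-2}\bigr).
\]
The same computation applies to two stationary solutions of \eqref{eqZ} with parameters $\beta$ and $\beta''\in[\beta,\beta']$. Letting time tend to infinity, it gives $|\pi_{\beta''}f-\pi_\beta f|\le Ca_k$. Hence $N_k(\xi)\le C(k^{-2}+a_k)$, and the series $\sum a_k$ telescopes.
\end{proof}

Taking for $f$ the coordinate functions, we see that $\omu_t-\int_0^t\overline\pi_{g(s)}\frac{\mathrm{d}s}{r+s}$ converges a.s. For the quadratic potentials of \cite{CK}, the barycentre $\overline\pi_\beta$ vanishes. For an asymmetric potential with minimum at $0$, it is typically of order $1/\beta$, and its accumulated effect can be infinite.

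\section{Study of $Y$ near the critical points of $V$}\label{s4}

In this section $g(t)\to\infty$. A property holds \emph{with high probability} (w.h.p.) if its $\P_{s,y}$-probability is at least $1-C\e^{-cg(s)}$, uniformly in $s$ and in the stated range of $y$. In proving such bounds we may assume that $s$ is large, and in particular that $g(s)\ge1$.

\subsection{Approach to the critical set}

Let $\phi$ be the flow of $-\nabla V$. Given $s$, define $s_j$ by $G(s_j)=G(s)+j$. The lengths $l_j=s_{j+1}-s_j$ are at most $1/g(s)$. The first lemma is a quantitative form of the pseudotrajectory property used in \cite{Ben,CK}.

\begin{lemma}\label{pseudo}
Fix a compact set $K$ and $\sigma,T>0$. W.h.p., for every $j$ such that $s_j\le s+T$ and $Y_{s_j}\in K$,
\[
\sup_{s_j\le t\le s_{j+1}}|Y_t-\phi_{G(t)-G(s_j)}(Y_{s_j})|\le\sigma.
\]
\end{lemma}

\begin{proof}
The forward orbits from $K$ remain in a compact sublevel set of $V$. By Gronwall's lemma in a neighbourhood of that set, there is $\sigma'>0$ such that, for large $s$, the inequality holds whenever $\sup_{[s_j,s_{j+1}]}|B_t-B_{s_j}|\le\sigma'$. This condition fails with probability at most $C\e^{-2c/l_j}\le Cl_j\e^{-cg(s)}$. The relevant lengths $l_j$ add up to at most $T+1$.
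\end{proof}

\begin{propo}\label{crit}
Fix a compact set $K$ and $\eta\in(0,\varepsilon]$. There is an integer $N$ such that, for each fixed $T$ and for $y\in K$, the following hold w.h.p.:
\begin{enumerate}
\item[(i)] $V(Y_t)\le V(y)+\eta$ for all $t\in[s,s+T]$;
\item[(ii)] at most $N$ of the intervals $[s_j,s_{j+1}]$ with $s_j\le s+T$ contain a time at which $\dist(Y_t,\Min\cup\Max)\ge\eta$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $K'=\{V\le\max_KV+1\}$. Choose an open neighbourhood $O$ of the critical set such that orbits starting in $O$ stay within $\eta/2$ of that set for one unit of time. The function $V-V\circ\phi_1$ is continuous, and positive off the critical set. Let $\theta\in(0,\eta]$ be a lower bound for it on $K'\setminus O$. Cover the critical values by a finite union $J$ of open intervals of total length at most $\theta/4$. Put $\psi(v)=\operatorname{Leb}([0,v]\setminus J)$, so that $v-\theta/4\le\psi(v)\le v$.

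If $\sigma$ is small enough, $z\in K'$ and $|z'-\phi_1(z)|\le\sigma$, then
\begin{equation}\label{descent}
\psi(V(z'))\le\psi(V(z))-\tfrac\theta2\mathbf 1_{\{z\notin O\}}.
\end{equation}
Indeed, for $z$ in a small open neighbourhood $O'\subset O$ of the critical set, $V(z)$ and $V(z')$ lie in the same component of $J$. For $z\in K'\setminus O'$, compactness gives $V(z')\le V(z)$. For $z\in K'\setminus O$, we have $V(z')\le V(z)-3\theta/4$.

Work on the event of Lemma \ref{pseudo} for $K'$ and $\sigma$. By induction, \eqref{descent} gives $V(Y_{s_j})\le V(y)+\theta/4$, and so $Y_{s_j}\in K'$. It also shows that $Y_{s_j}\notin O$ for at most $2\theta^{-1}\max_KV$ indices $j$. For $\sigma$ small enough, (i) and (ii) follow.
\end{proof}

The next lemma replaces a deterministic starting point by Lebesgue measure. Short-time regularization plays the same role in \cite{FT,JM}.

\begin{lemma}\label{smooth}
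Fix a compact set $K$ and $\kappa>0$. For every large $s$ there is $s'\in(s,s+1]$ such that, for all $y\in K$ and all Borel $u:\R^d\to[0,1]$,
\[
\E_{s,y}\bigl[u(Y_{s'});\ Y_t\in K\text{ for all }t\in[s,s']\bigr]\le C\e^{\kappa g(s')}\Bigl(\int u\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Define $s'$ by $G(s')=G(s)+\theta$, with $\theta\in(0,1]$ to be chosen. Cut off the drift outside a neighbourhood of $K$, so that it is bounded by $Cg(t)$. The corresponding Girsanov density with respect to Wiener measure has second moment at most $\exp(C\int_s^{s'}g^2)\le\e^{C\theta g(s')}$. Since $s'-s\ge\theta/g(s')$, the Brownian transition density is at most $(g(s')/\theta)^{d/2}$. Apply the Cauchy--Schwarz inequality and choose $\theta$ with $C\theta\le\kappa$.
\end{proof}

\subsection{Stable critical points}

\begin{propo}\label{stable}
Let $m\in\Min$, $\eta\in(0,\varepsilon]$ and $T\ge1$.
\begin{enumerate}
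\item[(i)] For $y\in D(m,\eta)$, w.h.p.\ $Y$ stays in $D(m,2\eta)$ during $[s,s+T]$, and in $D(m,\eta)$ during $[s+1,s+T]$.
\item[(ii)] For $y,y'\in D_m$, the laws of $Y_{s+1}$ under $\P_{s,y}$ and $\P_{s,y'}$ are at total variation distance at most $C\e^{-cg(s)}$.
\end{enumerate}
\end{propo}

\begin{proof}
For $z\in D(m,2\varepsilon)$ we have $|\phi_v(z)-m|\le\e^{-\lambda v}|z-m|$. On the event of Lemma \ref{pseudo}, with $\sigma$ small, induction on $j$ gives
\[
|Y_t-m|\le\eta\e^{-\lambda(G(t)-G(s))}+\sigma+\frac{\sigma}{1-\e^{-\lambda}},\qquad s\le t\le s+T.
\]
This proves (i).

For (ii), use the reflection coupling. By (i), w.h.p.\ both copies remain in $D(m,2\varepsilon)$ up to time $s+1$. As long as they do so and have not met,
\[
0<\e^{\lambda g(s)(t-s)}R_t\le2\varepsilon+2\int_s^t\e^{\lambda g(s)(v-s)}\dd w_v.
\]
By the reflection principle, the right-hand side stays positive up to time $s+1$ with probability at most $C(\int_0^1\e^{2\lambda g(s)v}\dd v)^{-1/2}\le C\e^{-\lambda g(s)/2}$.
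\end{proof}

\subsection{Unstable critical points}

We apply the invariant cone argument of hyperbolic dynamics to two solutions driven by the same noise.

\begin{propo}\label{unstable}
Let $M\in\Max$. For $y\in\R^d$, w.h.p.\ $Y$ does not remain in $D(M,\varepsilon)$ during the whole of $[s,s+2]$.
\end{propo}

\begin{proof}
Take $s'$ from Lemma \ref{smooth}, with $K=\overline{D(M,\varepsilon)}$ and $\kappa=\lambda/8$. Since the noise is additive, \eqref{eqY} can be solved path by path. Fix a Brownian path. Let $S$ be the set of points $z$ such that the solution started from $z$ at time $s'$ remains in $D(M,\varepsilon)$ up to time $s'+1$.

Let $P$ be the orthogonal projection on the sum of the negative eigenspaces of $\nabla^2V(M)$, and fix a non-zero vector $e$ in its range. Take distinct $z,z'\in S$ with $z-z'$ parallel to $e$. The difference $h_t$ of the two solutions satisfies
\[
h_t'=-g(t)\bigl(\nabla^2V(M)+E_t\bigr)h_t-\frac{h_t}{r+t},\qquad\|E_t\|\le\lambda/8.
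\]
Put $q=|Ph|^2-|h-Ph|^2$, so that $q_{s'}=|z-z'|^2$. As long as $q>0$, we have $|h|^2\le2|Ph|^2$. For large $s$, this gives
\[
q'\ge g\Bigl(2\lambda|Ph|^2-\frac\lambda4|h|^2\Bigr)-\frac{2q}{r+t}\ge\lambda gq.
\]
Thus $q$ remains positive and $|z-z'|^2\e^{\lambda g(s')}\le q_{s'+1}\le4\varepsilon^2$.

So $S$ meets every line parallel to $e$ in a set of diameter at most $2\varepsilon\e^{-\lambda g(s')/2}$. By Fubini's theorem, $u(z)=\P(z\in S)$ satisfies $\int u\le C\e^{-\lambda g(s')/2}$. The Markov property and Lemma \ref{smooth} bound the probability of remaining in the ball by $C\e^{-\lambda g(s')/8}$.
\end{proof}

\begin{coro}\label{reach}
Let $\eta\in(0,\varepsilon]$.
\begin{enumerate}
\item[(i)] For each compact set $K$ there is $T$ such that, for $y\in K$, w.h.p.\ $\dist(Y_{s+T},\Min)<\eta$.
\item[(ii)] There is $T$ such that $\P(\dist(Y_t,\Min)\ge\eta)\le C\e^{-cg(t-T)}$ for all $t$.
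\end{enumerate}
\end{coro}

\begin{proof}
Take $N$ from Proposition \ref{crit} and $T=4N+2$. Consider the $2N+1$ intervals $[s+2i,s+2i+2]$, $0\le i\le2N$. Each exceptional interval of Proposition \ref{crit}(ii) meets at most two of them. So w.h.p., during one of them, $Y$ stays in a single ball $D(z,\eta)$ with $z$ critical. Apply Propositions \ref{unstable} and \ref{stable}(i) at each of the times $s+2i$. They show that w.h.p.\ $z\in\Min$ and $Y_{s+T}\in D(z,\eta)$. This proves (i). Part (ii) follows from (i) with the set $K_0$ of Proposition \ref{apriori}, after increasing $T$ by $1$.
\end{proof}

\subsection{Transitions to higher levels}

The following bound is uniform in the final time, which is what allows us to treat arbitrary $g$. Its first step is close in spirit to Jarzynski's identity \cite{Jar}.

\begin{propo}\label{climb}
Fix a compact set $K$ and $\eta>0$. For all $y\in K$ and all $s\le t$,
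\[
\P_{s,y}\bigl(V(Y_t)>V(y)+\eta\bigr)\le C\e^{-cg(s)}.
\]
\end{propo}

\begin{proof}
We first show that, for every level $h$ and all $0<s<t$,
\begin{equation}\label{dom}
\int\P_{s,z}(V(Y_t)>h)\,\e^{-2g(s)V(z)-|z|^2/(r+s)}\dd z\le\int_{\{V>h\}}\e^{-2g(s)V(z)}\dd z.
\end{equation}
Let $f$ be continuous with $0\le f\le\mathbf 1_{\{V>h\}}$. Put $u_v(z)=\E_{v,z}f(Y_t)$ and $\rho_v=\exp(-2g(v)(V-h)-|z|^2/(r+v))$. Since $g'\ge0$ and $0\le u\le1$,
\[
u_v\,\partial_v\rho_v\ge-2g'(v)(V-h)^+\e^{-2g(v)(V-h)}=\mathbf 1_{\{V>h\}}\,\partial_v\e^{-2g(v)(V-h)}.
\]
So \eqref{energy}, with $\Phi$ the identity, gives
\[
\int u_s\rho_s\le\int f\rho_t+\int_{\{V>h\}}\bigl(\e^{-2g(s)(V-h)}-\e^{-2g(t)(V-h)}\bigr)\le\int_{\{V>h\}}\e^{-2g(s)(V-h)}.
\]
Letting $f$ increase to $\mathbf 1_{\{V>h\}}$ proves \eqref{dom}.

It suffices to prove the proposition for the level $h=V(y)+3\eta$, with $\eta\le\varepsilon$. By Proposition \ref{crit}(i), w.h.p.\ $Y$ remains in $K_y=\{V\le V(y)+\eta\}$ during $[s,s+1]$. This settles the case $t\le s+1$. If $t>s+1$, take $s'$ from Lemma \ref{smooth}, for the compact set $\{V\le\max_KV+\eta\}$ and $\kappa=\eta$. Set $u(z)=\mathbf 1_{K_y}(z)\P_{s',z}(V(Y_t)>h)$. By \eqref{dom},
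\[
\int u\le C\e^{2g(s')(V(y)+\eta)}\int_{\{V>h\}}\e^{-2g(s')V}\le C\e^{-4\eta g(s')}.
\]
The Markov property and Lemma \ref{smooth} now bound the probability by $C\e^{-cg(s)}+C\e^{-\eta g(s')}$.
\end{proof}

\section{Asymptotics}\label{s5}

\subsection{An ergodic estimate}

When $g$ is small compared with $\log t$, the process reaches global equilibrium within one block. With the constants of \eqref{diss}, put
\[
\kappa_0=c_0/C_0^2,\qquad\mathcal H=\{k\ge1:\ g(k^2)\le\kappa_0\log k\}.
\]
The next result does not require $g(t)\to\infty$. Its first step is a simple version of the coupling method of Eberle \cite{Eb}.

\begin{propo}\label{hot}
Let $f$ be Lipschitz and $\xi_t=f(Y_t)-\pi_{g(t)}f$. Then $\sum_{k\in\mathcal H}N_k(\xi)<\infty$.
\end{propo}

\begin{proof}
We have $\frac{\mathrm{d}}{\mathrm{d}\beta}\pi_\beta f=-2\operatorname{Cov}_{\pi_\beta}(f,V)$. The same formula shows that $\pi_\beta(V^2)$ is non-increasing in $\beta$. Hence, by \eqref{growth},
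\begin{equation}\label{gibbs}
\pi_\beta(|y|^2)\le C,\qquad\Bigl|\frac{\mathrm{d}}{\mathrm{d}\beta}\pi_\beta f\Bigr|\le C\qquad(\beta\ge g(0)).
\end{equation}

\emph{Step 1: mixing for fixed $\beta$.} Under the reflection coupling of two solutions of \eqref{eqZ}, we have $\mathrm{d}R\le2\dd w+\beta(C_0-c_0R)\dd t$ until they meet. Define $\Psi$ by $\Psi(0)=0$ and
\[
\Psi'(R)=\frac12\int_R^\infty v\exp\Bigl(\frac\beta2\int_R^v(C_0-c_0z)\dd z\Bigr)\dd v.
\]
Then $2\Psi''+\beta(C_0-c_0R)\Psi'=-R$. It\^o's formula and localization give $\E\int_0^\infty R_t\dd t\le\Psi(R_0)$. The inner integral above is at most $C_0^2/c_0-c_0(v-R)^2/4$, so $\Psi(R)\le C(1+R^2)\e^{\beta/(2\kappa_0)}$. Starting the second copy from $\pi_\beta$, we obtain
\begin{equation}\label{mix}
\int_0^\infty|\E_yf(Z_t)-\pi_\beta f|\dd t\le C(1+|y|^2)\e^{\beta/(2\kappa_0)}.
\end{equation}

\emph{Step 2: freezing $g$ on a block.} Let $k\in\mathcal H$, $\beta=g(k^2)$ and $d_k=g((k+1)^2)-\beta$. Given $\mathcal F_{k^2}$, let $P$ be the law of $Y$ on $I_k$, and let $Q$ be the law of \eqref{eqZ} started from $Y_{k^2}$. By Girsanov's theorem, \eqref{growth} and Proposition \ref{apriori},
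\[
\E\operatorname{Ent}(P|Q)=\frac12\E\int_{I_k}\Bigl|(g(t)-\beta)\nabla V(Y_t)+\frac{Y_t}{r+t}\Bigr|^2\dd t\le Ck(d_k^2+k^{-4}).
\]
Consider the path functional $\Xi(\omega)=\int_{I_k}f(\omega_t)\frac{\mathrm{d}t}{r+t}$. The bound \eqref{Ubound} also holds for $Z$, with $g$ replaced by $\beta$, so $\E[P(\Xi^2)+Q(\Xi^2)]\le Ck^{-2}$. By the Cauchy--Schwarz inequality and the bound $\int(\sqrt{\mathrm{d}P}-\sqrt{\mathrm{d}Q})^2\le\operatorname{Ent}(P|Q)$,
\[
|P(\Xi)-Q(\Xi)|^2\le2\bigl(P(\Xi^2)+Q(\Xi^2)\bigr)\operatorname{Ent}(P|Q).
\]
Hence $\E|P(\Xi)-Q(\Xi)|\le Ck^{-1/2}(d_k+k^{-2})$.

Since $\e^{\beta/(2\kappa_0)}\le k^{1/2}$, inequality \eqref{mix} gives $\E|Q(\Xi)-\int_{I_k}\pi_\beta f\frac{\mathrm{d}t}{r+t}|\le Ck^{-3/2}$. Replacing $\pi_\beta$ by $\pi_{g(t)}$ costs at most $Cd_k/k$, by \eqref{gibbs}. Altogether,
\[
N_k(\xi)\le C(k^{-3/2}+k^{-1/2}d_k).
\]

\emph{Step 3: summation.} Suppose that $\mathcal H\cap[2^j,2^{j+1})$ is non-empty, and let $k_*$ be its largest element. For $k_*$, use the bound $N_{k_*}(\xi)\le C2^{-j}$. The increments $d_k$ of the other elements add up to at most $g(k_*^2)\le\kappa_0(j+1)$. This range of indices therefore contributes at most $C(j+1)2^{-j/2}$, which is summable in $j$.
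\end{proof}

\subsection{Convergence toward the local minima of $V$}

Fix $\eta_0\in(0,\min(\varepsilon,\delta/2)]$ such that $V\le V(m)+\delta$ on $D(m,\eta_0)$ for every $m\in\Min$.

\begin{proof}[Proof of Theorem \ref{thY}(1)]
Under (F), $\sum_n\e^{-cg(n)}<\infty$ for all $c>0$. Let $\eta\le\varepsilon$. Combine Corollary \ref{reach}(ii), Proposition \ref{stable}(i) and the Borel--Cantelli lemma. Almost surely, for all large $n$, there is $m_n\in\Min$ such that $Y$ stays in $D(m_n,2\eta)$ during $[n,n+1]$. These balls are disjoint, so $m_n$ is eventually constant. Since $\eta$ is arbitrary, $Y$ converges to a point of $\Min$.

For $y\in D_m$, iterating Proposition \ref{stable}(i) gives $\P_{n,y}(Y_\infty\ne m)\le C\sum_{j\ge n}\e^{-cg(j)}$. This is less than $1$ for large $n$. As $\P(Y_n\in D_m)>0$, we get $\P(Y_\infty=m)>0$.

Suppose now that (F) fails. There are $A>0$ and times $t_n\ge n$ with $g(t_n)\le A\log t_n$. Fix a rational $\theta>0$. For large $n$, the interval $[t_n/2,t_n]$ contains at least $t_n$ disjoint intervals of length $\theta/\log t_n$. On each of them, the increment of $B$ has norm at least $\sqrt\theta$ with probability at least $t_n^{-2/3}$. The probability that this happens on none of them is at most $\exp(-t_n^{1/3})$. So a.s.\ it happens on at least one of them, for all large $n$.

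On the event that $Y$ has a limit $y_\infty$, equation \eqref{eqY} bounds all these increments by $A\theta|\nabla V(y_\infty)|+\mathrm o(1)$. Thus $\sqrt\theta\le A\theta|\nabla V(y_\infty)|$ for every rational $\theta>0$, which is impossible.
\end{proof}

\begin{propo}\label{label}
Under \textup{(F)} or \textup{(D)}, $Y_t$ converges in probability to some $Y_\infty\in\Min$. Moreover, there are $T>0$ and a jointly measurable family of events $A_t$, with $\P(A_t^c)\le C\e^{-cg(t-T)}$, such that a.s.
\begin{equation}\label{star}
\mathbf 1_{A_t}\le\mathbf 1_{\{Y_t\in D_{Y_\infty}\}}\qquad\text{for all large }t.
\end{equation}
\end{propo}

\begin{proof}
Under (F), take $A_t=\Omega$. Assume (D). Take $T$ from Corollary \ref{reach}(ii) for $\eta_0$, and let $\tau_n=T+\inf\{t\ge0:g(t)\ge n\}$. For $s\le t$, let $A_{s,t}$ be the event that $Y_s\in D(m,\eta_0)$ and $Y_t\in D(m',\eta_0)$ for some $m,m'\in\Min$ with $V(m')\le V(m)$.

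If $Y_s$ and $Y_t$ lie in such balls but $V(m')>V(m)$, then $V(Y_t)>V(Y_s)+\delta$. Hence Corollary \ref{reach}(ii) and Proposition \ref{climb} give
\[
\P(A_{s,t}^c)\le C\e^{-cn},\qquad\tau_n\le s\le t.
\]
By the Borel--Cantelli lemma, $A_{\tau_n,\tau_{n+1}}$ holds for all large $n$. The height of the minimum closest to $Y_{\tau_n}$ is then eventually non-increasing. By (D), this minimum is eventually constant; call it $Y_\infty$.

For $\tau_n\le t<\tau_{n+1}$, put $A_t=A_{\tau_n,t}\cap A_{t,\tau_{n+1}}$. The bound on $\P(A_t^c)$ holds because $g(t-T)\le n+1$. On $A_t$, the height of the minimum closest to $Y_t$ lies between the corresponding heights at $\tau_{n+1}$ and $\tau_n$. With (D), this proves \eqref{star}. It follows that $\P(Y_t\in D_{Y_\infty})\to1$. Since $\dist(Y_t,\Min)\to0$ in probability, $Y_t\to Y_\infty$ in probability.
\end{proof}

\subsection{The minima that can be selected}

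We assume (D) and finish the proof of Theorem \ref{thY}(2). Proposition \ref{label} also applies under $\P_{s,y}$. Letting $t\to\infty$ in Proposition \ref{climb} shows that, for $y$ in a compact set,
\begin{equation}\label{final}
V(Y_\infty)\le V(y)+\delta\qquad\text{w.h.p.}
\end{equation}
Let $m_*$ be the global minimum. If $y\in D(m_*,\eta_0)$, then \eqref{final} gives $Y_\infty=m_*$ w.h.p. Therefore $\P(Y_\infty=m_*)>0$.

Now fix $m\in\Min\setminus\{m_*\}$. Normalize
\[
\rho_t(y)=\theta(t)\exp\bigl(-2g(t)(V(y)-V(m))-|y|^2/(r+t)\bigr)
\]
by $\int_{D_m}\rho_t=1$. Then $\theta(t)\asymp g(t)^{d/2}$, and $|\partial_t\rho_t|\le C(g'(t)+t^{-2})(1+V)\rho_t$.

Suppose that a function $h$ satisfies $|h|\le C$, vanishes on $F_m$, and has oscillation at most $C\e^{-cg(t)}$ on $D_m$. We have $\int_{D_m}\partial_t\rho_t=0$, and $V>V(m)+\delta$ outside $D_m\cup F_m$. Consequently,
\begin{equation}\label{level}
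\Bigl|\int h\rho_t-h(m)\Bigr|\le C\e^{-cg(t)},\qquad
\Bigl|\int h\,\partial_t\rho_t\Bigr|\le C\bigl(g'(t)+t^{-2}\bigr)\e^{-cg(t)}.
\end{equation}
The last bound is integrable at infinity, whatever the size of $g'$.

\begin{lemma}\label{cap}
\begin{enumerate}
\item[(i)] $\Lambda_m(\beta)=\e^{-2\beta(H_m+\mathrm o(1))}$ as $\beta\to\infty$.
\item[(ii)] For large $t$ and every admissible $\varphi$, we have $\Lambda_m(g(t))\le C\int|\nabla\varphi|^2\rho_t$.
\item[(iii)] For each large integer $n$ there is an admissible $\varphi_n$ with compact support such that $\int|\nabla\varphi_n|^2\rho_t\le C\Lambda_m(g(t))$ whenever $n\le g(t)\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta>0$ be small. Choose a smooth path $\gamma:[0,1]\to\{V<V(m)+H_m+\eta\}$ from $m$ to $\{V<V(m)\}$. For $z$ in a small ball around $0$, the path $\gamma+z$ stays in the same sublevel set and joins $D_m$ to $F_m$. So $\int_0^1|\nabla\varphi(\gamma(v)+z)|^2\dd v\ge c$ for every admissible $\varphi$. Integrating in $z$ gives
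\[
\int_{\{V<V(m)+H_m+\eta\}}|\nabla\varphi|^2\ge c,
\]
which yields the lower bound.

For the upper bound, let $O$ be the component of $\{V<V(m)+H_m\}$ that contains $D_m$. A point of $F_m$ lies in a component of $\{V<V(m)+2\delta\}$ disjoint from $D_m$. That component contains a local minimum, which is lower than $m$ by (D) and the choice of $\delta$. Since $H_m>2\delta$, the definition of $H_m$ forces $O\cap F_m=\emptyset$. Now take $\varphi=\mathbf 1_O\,\psi(V-V(m))$, where $\psi$ decreases smoothly from $1$ to $0$ on $[H_m-2\eta,H_m-\eta]$.

(ii) Write $\mathcal E_\beta(\varphi,K)=\beta^{d/2}\int_K|\nabla\varphi|^2\e^{-2\beta(V-V(m))}$. Fix a smooth $\zeta:\R^d\to[0,1]$ with compact support $K$, equal to $1$ on $\{V\le V(m)+H_m+1\}$. By (i), $\mathcal E_\beta(\zeta,K)=\mathrm o(\Lambda_m(\beta))$. So, for large $\beta$ and all admissible $\varphi$,
\begin{equation}\label{cut}
\Lambda_m(\beta)\le\mathcal E_\beta(\zeta\varphi,K)\le2\mathcal E_\beta(\varphi,K)+\tfrac12\Lambda_m(\beta).
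\end{equation}
Thus $\Lambda_m(\beta)\le4\mathcal E_\beta(\varphi,K)$, which gives (ii).

(iii) Since $V$ is bounded on $K$, the last inequality also gives $\Lambda_m(n)\le C\Lambda_m(\beta)$ for $n\le\beta\le n+1$. Choose an admissible $\varphi$ with $\mathcal E_n(\varphi,\R^d)\le2\Lambda_m(n)$. By \eqref{cut}, $\varphi_n=\zeta\varphi$ has the required property.
\end{proof}

\begin{proof}[Proof of the integral test]
\emph{Necessity.} Suppose that $\P(Y_\infty=m)>0$, and let $u_t(y)=\P_{t,y}(Y_\infty=m)$. By the Markov property, $u$ solves the backward equation. By Proposition \ref{stable}(ii), its oscillation on $D_m$ is at most $C\e^{-cg(t)}$. The martingale $u_t(Y_t)$ converges to $\mathbf 1_{\{Y_\infty=m\}}$, and $Y_t\to Y_\infty$ in probability. It follows that $\inf_{D_m}u_t\to1$.

We claim that $\sup_{F_m}u_t\to0$. Start from $y\in F_m$ at time $s$, and take $T$ from Corollary \ref{reach}(i) for $F_m$ and $\eta_0$. By Proposition \ref{crit}(i), w.h.p.\ $V(Y)<V(m)+2\delta$ on $[s,s+T]$, so that $Y$ does not cross $\partial D_m$. Hence w.h.p.\ $Y_{s+T}\in D(m',\eta_0)$, with $m'\ne m$ and $V(m')<V(m)+2\delta$. By (D), $V(m')<V(m)-2\delta$, and so $V(Y_{s+T})<V(m)-\delta$. Then \eqref{final} gives $Y_\infty\ne m$ w.h.p., which proves the claim.

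Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ below $1/2$ and to $1$ above $3/4$. Then $\psi(u_t)$ is admissible for large $t$. Let $\Phi$ vanish below $1/2$ and satisfy $\Phi''=2(\psi')^2$. Applying \eqref{energy}, and \eqref{level} with $h=\Phi(u_t)$, we find
\[
\int^\infty\!\!\int|\nabla\psi(u_t)|^2\rho_t\dd y\dd t<\infty.
\]
By Lemma \ref{cap}(ii), $\int^\infty\Lambda_m(g(t))\dd t<\infty$.

\emph{Sufficiency.} Suppose that this integral is finite. Fix large times $s<S$, and put $v_t(y)=\P_{t,y}(Y_{S+1}\notin D_m)$ for $t\le S$. By Proposition \ref{stable}, the oscillation of $v_t$ on $D_m$ is at most $C\e^{-cg(t)}$, and $v_S(m)\le C\e^{-cg(S)}$. The backward equation and an integration by parts give
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int v_t^2\varphi_n^2\rho_t
=\int\bigl(|\nabla(v_t\varphi_n)|^2-v_t^2|\nabla\varphi_n|^2\bigr)\rho_t+\int v_t^2\varphi_n^2\,\partial_t\rho_t.
\]
Integrate over an interval $[t',t'']\subset[s,S]$ on which $n\le g\le n+1$. By Lemma \ref{cap}(iii), and \eqref{level} with $h=v_t^2\varphi_n^2$,
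\[
v_{t'}(m)^2\le v_{t''}(m)^2+C\int_{t'}^{t''}\Lambda_m(g(t))\dd t+C\e^{-cn}.
\]
Partition $[s,S]$ into such intervals, at most one for each $n$. Adding the inequalities and letting $S\to\infty$, we obtain
\[
\sup_{y\in D_m}\P_{s,y}(Y_\infty\ne m)^2\le C\int_s^\infty\Lambda_m(g(t))\dd t+C\e^{-cg(s)}.
\]
This is less than $1$ for large $s$. Since $\P(Y_s\in D_m)>0$, we conclude that $\P(Y_\infty=m)>0$.
\end{proof}

\begin{rk}
By Lemma \ref{cap}(i) and the monotonicity of $g$, the minimum $m$ has positive probability if $\liminf g(t)/\log t>1/(2H_m)$, and probability zero if $\liminf g(t)/\log t<1/(2H_m)$. The integral test also decides the case of equality. For instance, when $d=1$ the capacity of an interval is $(\int\e^{2\beta(V-V(m))})^{-1}$, and Laplace's method gives $\Lambda_m(\beta)\asymp\beta\e^{-2\beta H_m}$. So if $2H_mg(t)=\log t+p\log\log t$ for large $t$, then $\P(Y_\infty=m)>0$ exactly when $p>2$.
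\end{rk}

\subsection{Consequences for $X$}

\begin{theo}\label{average}
Assume \textup{(F)} or \textup{(D)}. For every Lipschitz function $f$, the integral
\[
\int_0^t\bigl(f(Y_s)-\pi^{Y_\infty}_{g(s)}f\bigr)\frac{\mathrm{d}s}{r+s}
\]
converges almost surely.
\end{theo}

\begin{proof}
We treat the sets $I_{\mathcal H}$ and $I_{\mathcal H^c}$ separately.

\emph{The set $I_{\mathcal H}$.} If $\sum_{k\in\mathcal H}1/k<\infty$, the integral over $I_{\mathcal H}$ converges absolutely, because the integrand is bounded in $L^1$. Otherwise (F) fails, so (D) holds. Let $m_*$ be the global minimum, $f_0(y)=\min(1,|y-m_*|)$ and $\xi_t=f_0(Y_t)-\pi_{g(t)}f_0$. By Proposition \ref{hot}, $kN_k(\xi)\to0$ along a subsequence of $\mathcal H$. On the other hand, $\E\xi_t\to\E f_0(Y_\infty)$ and $k\int_{I_k}\frac{\mathrm{d}t}{r+t}\to2$. Hence $\E f_0(Y_\infty)=0$, that is, $Y_\infty=m_*$ a.s. Since $\pi^{m_*}_\beta=\pi_\beta$, Proposition \ref{hot} and Lemma \ref{sum} give the convergence over $I_{\mathcal H}$.

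\emph{The set $I_{\mathcal H^c}$.} For all $c,T>0$,
\begin{equation}\label{cold}
\int_{I_{\mathcal H^c}}\e^{-cg(t-T)}\frac{\mathrm{d}t}{r+t}\le C\sum_k\bigl(Tk^{-2}+k^{-1-c\kappa_0}\bigr)<\infty.
\end{equation}
Fix $m\in\Min$. Let $Y^m$ solve \eqref{eqY} with $V_m$ in place of $V$, with the same Brownian motion and starting point. Let $\widetilde\pi_\beta$ be the Gibbs measure of $V_m$. By Proposition \ref{convex} and Lemma \ref{sum},
\[
\int_{[0,t]\cap I_{\mathcal H^c}}\bigl(f(Y^m_s)-\widetilde\pi_{g(s)}f\bigr)\frac{\mathrm{d}s}{r+s}
\]
converges a.s. The measures $\widetilde\pi_\beta$ and $\pi^m_\beta$ agree after conditioning on $D_m$. Under both, the integral of $1+|y|$ outside $D_m$ is at most $C\e^{-c\beta}$. Hence
\begin{equation}\label{close}
|\widetilde\pi_\beta f-\pi^m_\beta f|\le C\e^{-c\beta},
\end{equation}
and by \eqref{cold} we may replace $\widetilde\pi$ by $\pi^m$.

It remains to replace $Y^m$ by $Y$ on the event $\{Y_\infty=m\}$. Put $R_t=|Y_t-Y^m_t|$, which is bounded in $L^2$. Let $E_t$ be the union of $A_{t-1}^c$ and the event that $Y_{t-1}\in D_m$ but $Y$ leaves $D(m,2\varepsilon)$ during $[t-1,t]$. By Propositions \ref{label} and \ref{stable}(i), $\P(E_t)\le C\e^{-cg(t-T-1)}$.

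On $\{Y_\infty=m\}$ and for all large $t$, \eqref{star} shows that either $E_t$ occurs or $Y$ stays in $D(m,2\varepsilon)$ during $[t-1,t]$. In the second case, $Y$ and $Y^m$ solve the same equation on that interval, with the uniformly convex potential $V_m$. Thus, on $\{Y_\infty=m\}$ and for all large $t$,
\[
R_t\le\e^{-\lambda g(t-1)}R_{t-1}+R_t\mathbf 1_{E_t}.
\]
By the Cauchy--Schwarz inequality, the right-hand side has expectation at most $C\e^{-cg(t-T-1)}$. So \eqref{cold} gives $\int_{I_{\mathcal H^c}}R_t\frac{\mathrm{d}t}{r+t}<\infty$ a.s.\ on $\{Y_\infty=m\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thX}]
(1) Apply Theorem \ref{average} to the coordinate functions. By \eqref{eqY}, $\omu_t-\Gamma_{Y_\infty}(t)$ converges a.s. Since $\overline\pi^m_\beta\to m$, we have $\Gamma_m(t)/\log t\to m$. Finally, $X_t-\omu_t=\mathrm O(\sqrt{\log t})$ by Proposition \ref{apriori}.

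(2) The statement on $\omu_t$ follows from (1). On $\{Y_\infty\ne0\}$ we have $|X_t|\to\infty$, so $\mu_t$ does not converge. On $\{Y_\infty=0\}$, Theorem \ref{average} with $f(y)=|y|$ and Kronecker's lemma give $\frac1t\int_0^t|Y_s|\dd s\to0$. By \eqref{eqY} and Fubini's theorem,
\[
\frac1t\int_0^t|X_s-\omu_t|\dd s\le\frac1t\int_0^t\Bigl(|Y_s|+\int_s^t|Y_v|\frac{\mathrm{d}v}{r+v}\Bigr)\dd s\le\frac2t\int_0^t|Y_s|\dd s\longrightarrow0.
\]
So $\mu_tf-f(\omu_t)\to0$ for all bounded Lipschitz $f$. Thus $\mu_t$ converges weakly exactly when $\omu_t$ converges.

(3) If $X_t$ converges, then $\omu_t$ has the same limit, and so $Y_t\to0$. By Theorem \ref{thY}(1), this has probability zero unless (F) holds. Under (F), $Y$ converges a.s., so $X=Y+\omu$ converges exactly when $\omu$ does. We conclude by (2) and Theorem \ref{thY}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Write $\nabla V_0(y)=\Sigma^{-1}y+h(y)$, and let $\widetilde\pi_\beta$ be the Gibbs measure of $V_0$. Since $\widetilde\pi_\beta(\nabla V_0)=0$, estimate \eqref{close} gives
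\[
\overline\pi^0_\beta=-\Sigma\,\widetilde\pi_\beta(h)+\mathrm O(\e^{-c\beta}).
\]
By dominated convergence, the law of $\sqrt{2\beta}\,y$ under $\widetilde\pi_\beta$ converges to $\mathcal N(0,\Sigma)$, together with all its moments.

In case (1), $|h(y)|\le C|y|^{1+\alpha}$ on $\R^d$. Hence $\overline\pi^0_\beta=\mathrm O(\beta^{-(1+\alpha)/2})$, and $\Gamma_0$ converges.

In case (2), $|h(y)|\le C|y|^2$ on $\R^d$, and $h_i(y)=\frac12\sum_{j,k}\partial^3_{ijk}V(0)y_jy_k+\mathrm o(|y|^2)$ near $0$. Hence $\beta\,\overline\pi^0_\beta\to b$. So $\Gamma_0$ converges if $\ell$ is bounded, and $\Gamma_0(t)/\ell(t)\to b$ otherwise. Theorems \ref{thX}(1) and \ref{thY}(1) give the remaining claims.
\end{proof}

\begin{rk}
Let $d=1$ and $V(y)=1+y^2/2+y^3/6+y^4$. This potential is uniformly convex, satisfies all the assumptions of \cite{CK}, and has $b=-1/4$. If $g(t)=\log t\,\log\log t$ for large $t$, then almost surely
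\[
X_t-\omu_t\longrightarrow0\qquad\text{and}\qquad X_t\sim-\tfrac14\log\log\log t.
\]
If $g(t)=\kappa\log t$ with any $\kappa>0$, then $\omu_t\sim-\frac1{4\kappa}\log\log t$ a.s., and $X_t\to-\infty$ in probability. So the centring condition on the minima in Theorem 1.1 of the preprint \cite{CK2} does not by itself ensure convergence in law.
\end{rk}

\begin{rk}
If $\limsup g(t)/\log t<\kappa_0/2$, and in particular if $g$ is bounded, then $\mathcal H$ contains all large integers. Proposition \ref{hot} and Lemma \ref{sum} then show that $\omu_t-\int_0^t\overline\pi_{g(s)}\frac{\mathrm{d}s}{r+s}$ converges a.s., with no condition on the heights of the minima.

For an even double well and such a $g$ tending to infinity, they also show, through Kronecker's lemma, that the empirical measure of $Y$ gives limiting mass $1/2$ to each minimum. Then $Y$ cannot converge in probability, so the assumption of distinct heights cannot be dropped from Theorem \ref{thY}(2).

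Our expansions of $\omu_t$ leave out one case: two minima have the same height, and $g$ satisfies neither (F) nor the bound above. The criterion of Theorem \ref{thX}(3) holds in that case too.
\end{rk}

\end{document}
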